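\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Rigidity and symmetry breaking for non-static quasi-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g,X)$ be a closed $m$-quasi-Einstein manifold with $m>0$. If $dX=0$, or if $m\ge2$, it is known that $X$ is built from a gradient and a Killing field. We show that this rigidity fails in general. For every sufficiently small $m>0$ there is a solution on ${\mathbb S}^2\times{\mathbb S}^2$ with $dX\neq0$ whose metric has no Killing field at all. In the positive direction, for $1<m<2$ we replace the hypothesis $dX=0$ by an explicit open inequality, which holds for every static solution with positive cosmological constant. An appendix contains two estimates for a planar eigenvalue problem.
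\end{abstract}

\maketitle

\section{Introduction}

\noindent The horizon of an extreme black hole has an intrinsic geometry which decouples from the rest of spacetime \cite{KL}. On a compact cross-section $M$, the vacuum equations constrain a Riemannian metric $g$ and a 1-form $X$ which records the rotation of the horizon. The constraint is the case $m=2$ of the \emph{quasi-Einstein equation}
\begin{equation}\label{QE}
\ric+\frac12\pounds_Xg-\frac1mX\otimes X=\lambda g,\qquad m>0,\ \lambda\in{\mathbb R}.
\end{equation}
A solution is \emph{static} if $dX=0$. The known rigidity theorems for \eqref{QE} share the following conclusion.

\begin{definition}
A closed quasi-Einstein manifold is \emph{intrinsically rigid} if there are a function $u>0$ and a Killing field $K$, possibly zero, such that $\nabla_Ku=0$ and
\begin{equation}\label{ansatz}
X=m\left(u^{-2}K-d\log u\right).
\end{equation}
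\end{definition}

Bahuaud, Gunasekaran, Kunduri and Woolgar \cite[Theorem 1.2]{BGKW} treated closed static solutions for all $m>0$. They showed that $X$ is exact if $\lambda>0$, that $X=0$ if $\lambda=0$, and that a nonzero $X$ is divergence-free and of constant norm if $\lambda<0$. Wylie \cite{Wylie} proved that in the last case $X$ is parallel. Thus static solutions are intrinsically rigid. For $m=2$, Dunajski and Lucietti \cite{DL} found the Killing field without assuming $dX=0$, and the invariance of $X$ was completed in \cite{CDKL}. Colling and Dunajski \cite[Theorem 1.1]{CD}, using an ansatz of Cochran \cite{Cochran}, then proved intrinsic rigidity for all $m\ge2$. They left open the interval $0<m<2$.

The natural common extension of these results is that every closed solution of \eqref{QE} is intrinsically rigid, or at least has a Killing field when $X$ is not exact. Our main theorem disproves both statements.

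\begin{theorem}\label{thmA}
There is an $m_0>0$ such that, for every $m\in(0,m_0)$, the manifold ${\mathbb S}^2\times{\mathbb S}^2$ carries a smooth solution $(g,X)$ of \eqref{QE} with $\lambda=1$ and $dX\neq0$ for which $g$ has no nonzero Killing field.
\end{theorem}

For $m>1$ the hypothesis $dX=0$ can nevertheless be relaxed. Recall \cite[Lemma 2.2]{DL} that for any 1-form $Z$ on a closed manifold there is a function $\Psi>0$, unique up to scale, with
\begin{equation}\label{density}
\dv(d\Psi+\Psi Z)=0.
\end{equation}
Taking $Z=2X/m$ and $\Psi=u^2$, we can always write $X$ in the form \eqref{ansatz} with $\dv K=0$.

\begin{theorem}\label{thmB}
Let $(M,g,X)$ be a closed solution of \eqref{QE} with $1<m<2$, and write $X$ as in \eqref{ansatz} with $\dv K=0$. Suppose that everywhere on $M$
\begin{equation}\label{ineq}
Y:=\lambda+\frac1m\left(|X|^2-\dv X\right)>\frac{m(m+2)(4-m)}{4(m-1)}\,\frac{|K|^2}{u^4}.
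\end{equation}
Then $K$ is Killing, $\nabla_Ku=0$, and $u^2Y-(m+2)u^{-2}|K|^2$ is a positive constant. Every static solution with $\lambda>0$ satisfies \eqref{ineq}.
\end{theorem}

We make several comments on these statements.
\begin{enumerate}
\item Taking products of the examples in Theorem \ref{thmA} with round spheres gives solutions that are not intrinsically rigid in every dimension $n\ge6$.
\item Condition \eqref{ineq} is open. Hence for $1<m<2$ every solution that is $C^2$-close to a static one with $\lambda>0$ is intrinsically rigid. Non-static solutions satisfying \eqref{ineq} exist, for instance on nearly round Berger spheres \cite{Lim}.
\item As $m\to0$, our examples have $u^{-2}K\to0$, while $Y$ tends to a positive function. So they eventually satisfy \eqref{ineq} with any fixed constant on the right, and some restriction on $m$ is needed in Theorem \ref{thmB}.
\item The number $m_0$ is not explicit. We do not decide whether rigidity holds for $m_0\le m\le1$, or for $1<m<2$ when \eqref{ineq} fails. We obtain no counter-example in dimensions $2$, $3$ or $5$.
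\end{enumerate}

Section \ref{s2} records the Bianchi identity for \eqref{QE}. When written for $X/m$, it survives in the limit $m\to0$. In Section \ref{s3} we find a curve of exact solutions of the limiting equation on ${\mathbb S}^2\times{\mathbb S}^2$, and a point on it where a non-closed zero mode appears. Section \ref{s4} proves Theorem \ref{thmA} by bifurcation from that point, in the manner of Crandall and Rabinowitz \cite{CR}. An obstruction of Kazdan--Warner type \cite{KW} determines the sign of $m$. Section \ref{s5} proves Theorem \ref{thmB}, and the appendix supplies two estimates used in Section \ref{s3}.

\subsection{Conventions} Manifolds are closed and connected, and 1-forms are identified with vector fields. We write $\Delta=\tr\hess$ and $\delta=-\dv$, contracting the first index. On symmetric 2-tensors, $\delta$ has adjoint $\delta^*\tau=\frac12\pounds_\tau g$. On a surface, $\curl w=*dw$. Volume elements are omitted when the metric is clear.

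\section{The non-static quasi-Einstein equations}\label{s2}

\noindent Put $V=X/m$, $F_{ij}=\nabla_iV_j-\nabla_jV_i$, and
\[
P=\tfrac12\pounds_Vg-V\otimes V,\qquad \hat P=P-\tfrac12(\tr P)g .
\]
Then \eqref{QE} reads $\ric=\lambda g-mP$, and $Y=\lambda+m|V|^2-\dv V$. For arbitrary $g$ and $V$, the Ricci identity gives
\begin{equation}\label{B}
\mathcal B(g,V):=-2\dv\hat P=\delta F-d\dv V-2\ric(V)+2(\dv V)V+2\iota_VF .
\end{equation}
The following identities are familiar when $m=2$ \cite{KL}.

\begin{lemma}
A solution of \eqref{QE} satisfies $\mathcal B(g,V)=0$. With $|F|^2=F_{ij}F^{ij}$, it also satisfies
\begin{gather}
\dv F-(m+2)\iota_VF=dY-2YV,\label{bianchi}\\
\Delta Y-(m+4)\nabla_VY-2Y\dv V+2(m+2)Y|V|^2=\tfrac{m+2}2|F|^2.\label{Yeq}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion is the contracted Bianchi identity. Inserting
\[
2\ric(V)=2(\lambda+m|V|^2)V-m(\iota_VF+d|V|^2)
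\]
into \eqref{B} gives \eqref{bianchi}. Applying $\dv-(m+2)\iota_V$ to \eqref{bianchi} gives \eqref{Yeq}.
\end{proof}

\section{The limiting equation on ${\mathbb S}^2\times{\mathbb S}^2$}\label{s3}

\noindent Let $M=\Sigma\times N$ be a product of two unit 2-spheres, with metric $g_0=g_\Sigma+g_N$, so that $\ric(g_0)=g_0$. Let $x,\phi$ be height and longitude on $\Sigma$, and let $y,\theta$ be height and longitude on $N$. For an integer $k\ge2$, let $\Gamma_k$ be the finite group generated by
\[
\phi\mapsto-\phi,\qquad \theta\mapsto-\theta,\qquad y\mapsto-y,\qquad(\phi,\theta)\mapsto(\phi+\pi,\theta+\pi/k).
\]
``Invariant'' will mean $\Gamma_k$-invariant. No nonzero Killing field of $g_0$ is invariant. Let $\psi_k$ be the $L^2$-normalized spherical harmonic on $N$ proportional to $(1-y^2)^{k/2}\cos k\theta$.

For $0<b<1$ put
\[
u_b=1+bx,\qquad V_b=-d\log u_b,\qquad \varrho=\frac{u_b^2}{1-b^2},\qquad \epsilon^2=\min\varrho=\frac{1-b}{1+b}.
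\]
Since $\hess x=-xg_\Sigma$, we have
\begin{equation}\label{Pb}
P(g_0,V_b)=\frac{bx}{u_b}\,g_\Sigma,\qquad 1-\dv V_b=1+\tfrac12\Delta\log\varrho=\frac1\varrho .
\end{equation}
Thus $\hat P=-bxu_b^{-1}g_N$ is divergence-free, and $\mathcal B(g_0,V_b)=0$ for every $b$. Let $\mathcal L_b$ be the linearization of $\mathcal B(g_0,\cdot)$ at $V_b$. It is the Hodge Laplacian plus lower order terms. By \eqref{B} and \eqref{Pb}, if $\delta W=0$ then
\begin{equation}\label{Lb}
\varrho\,\mathcal L_b(W-df)=A_bW+d(\varrho\Delta f+2f),\qquad A_bW:=\delta(\varrho\,dW)-2W.
\end{equation}
The operator $A_b$ is self-adjoint on coclosed 1-forms. So $\varrho\mathcal L_b$ respects the Hodge decomposition. The goal of this section is the following.

\begin{proposition}\label{prop}
There are $k\ge2$, $b_*\in(0,1)$, and a smooth family of nonzero invariant coclosed forms $W_b$, defined for $b$ near $b_*$, with these properties.
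\begin{itemize}
\item[(i)] $A_bW_b=\Lambda(b)W_b$, where $\Lambda(b_*)=0$ and $\Lambda'(b_*)\ne0$.
\item[(ii)] The invariant kernel of $\mathcal L_{b_*}$ is spanned by $\partial_bV_b|_{b_*}$ and $W_{b_*}$.
\item[(iii)] $W_b=\psi_kw+\chi\,d\psi_k$, where $w$ is a 1-form on $\Sigma$ and $\chi=\chi_0(x)\cos\phi$. The form $W_b$ is odd under $\phi\mapsto\phi+\pi$, and $\int_\Sigma x\chi^2<0$ at $b=b_*$.
\end{itemize}
\end{proposition}

We separate variables. Integrals in the rest of this section are over $\Sigma$. By \eqref{Pb}, $\tilde g=\varrho^{-1}g_\Sigma$ is a round metric of curvature $1$. The Dirichlet energy is conformally invariant, so
\begin{equation}\label{poinc}
\int|df|^2\ge2\int f^2/\varrho\qquad\text{whenever }\int f/\varrho=0 .
\end{equation}
Hence $-\Delta_\Sigma-2/\varrho$ has exactly one negative eigenvalue, which we call $-\nu_0(b)$. Its eigenfunction is independent of $\phi$. The kernel of this operator consists of the first spherical harmonics of $\tilde g$. In the same way, for coclosed $w_0$ on $\Sigma$,
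\[
T(w_0):=\int\varrho(\curl w_0)^2-2|w_0|^2\ge0,
\]
with equality only if $w_0$ is $\tilde g$-dual to a Killing field of $\tilde g$.

Let $\psi$ run over an orthonormal basis of nonconstant spherical harmonics on $N$, with $\Delta\psi=-\nu\psi$. Coclosed 1-forms on $M$ split into three types:
\[
w_0,\qquad f\,{*d\psi},\qquad \psi w+\chi\,d\psi\quad(\dv w=\nu\chi).
\]
Here $w_0,f,w,\chi$ live on $\Sigma$. The operator $A_b$ preserves the type, the harmonic $\psi$, and the Fourier index $p\ge0$ in $\phi$. A form of the third type is determined by $E=w-d\chi$, because $\chi$ minimizes $\int|E+d\chi|^2+\nu\chi^2$. For this type the quadratic form of $A_b$ is
\begin{equation}\label{Q}
Q(E)=\int\varrho(\curl E)^2+\nu\varrho|E|^2-2\min_\chi\int|E+d\chi|^2+\nu\chi^2 .
\end{equation}
Write $w=w_0+d\varphi$ with $w_0$ coclosed. Then $w_0$ is also the coclosed part of $E$, and $\Delta\varphi=\nu\chi$. Since $\int\langle E,d\varphi\rangle=\int|d\varphi|^2+\nu\chi^2$, we get
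\begin{equation}\label{Qdual}
Q(E)=T(w_0)+\int\nu\varrho|E|^2-4\langle E,d\varphi\rangle+2|d\varphi|^2+\frac2\nu(\Delta\varphi)^2 .
\end{equation}
For fixed $E$, this $\varphi$ minimizes the right-hand side among all functions.

Let $\mathcal E$ be the space of forms $E=E_1(x)\cos\phi\,dx+E_2(x)\sin\phi\,d\phi$ with $E$ and $\curl E$ in $L^2$. This is the sector $p=1$, even in $\phi$. We regard $Q$ as defined on $\mathcal E$ for all real $\nu>0$.

\begin{lemma}\label{sep}
\begin{itemize}
\item[(i)] If $\nu_0(b)\ne j(j+1)$ for all even $j$, then the invariant exact forms in $\ker\mathcal L_b$ are the multiples of $\partial_bV_b$.
\item[(ii)] $A_b$ is positive on invariant forms of the first two types, and on those of the third type with $p\ne1$.
\item[(iii)] $Q$ is positive on a hyperplane in $\mathcal E$. It is positive on all of $\mathcal E$ if $\nu\ge2\epsilon^{-2}$.
\end{itemize}
\end{lemma}

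\begin{proof}
(i) After adding a constant to $f$, the equation is $\Delta f+2f/\varrho=0$. A component of $f$ of degree $j>0$ on $N$ requires $j(j+1)=\nu_0(b)$, and it is independent of $\phi$. The image of $\Gamma_k$ in the isometry group of $N$ contains the antipodal map, so invariance forces $j$ to be even. For $j=0$ the only invariant first harmonic of $\tilde g$, up to scale, is $(x+b)/u_b$. This gives $\partial_bV_b$.

(ii), (iii) No nonzero Killing field of $\tilde g$ is invariant, which settles the first type. For the second type, \eqref{Pb} shows that the quadratic form is
\[
\nu\int\varrho|df|^2+(\nu\varrho-2)f^2=\nu\int\varrho^{-1}|d(\varrho f)|^2+(\nu-2)\varrho f^2 .
\]
It vanishes only on forms $\varrho^{-1}\zeta$ with $\zeta$ a Killing field of $N$, and these are not invariant.

For the third type, let $E\neq0$. If $d\varphi=0$ then $Q(E)>0$ by \eqref{Qdual}. Otherwise, completing the square in \eqref{Qdual} gives
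\[
Q(E)\ge\frac2\nu\int(\Delta\varphi)^2+\Big(\nu-\frac2\varrho\Big)|d\varphi|^2 .
\]
This is positive if $\nu\ge2\epsilon^{-2}$. It is also positive if $\int(\Delta\varphi)^2\ge2\int|d\varphi|^2/\varrho$. Write $x=-\cos s$, $\varphi=f(s)\cos p\phi$, and $f_\pm=f'\pm pf/\sin s$. By Bochner's formula, the difference of the two sides of the last inequality is a positive multiple of
\begin{equation}\label{spin}
\sum_\pm\int (f_\pm')^2+\Big(\frac{1+p^2\mp2p\cos s}{\sin^2s}-\frac2\varrho\Big)f_\pm^2 .
\end{equation}
If $p\ne1$ the numerators are at least $1$. Both terms are then nonnegative, by \eqref{poinc} applied to $f_\pm\cos\phi$.

If $p=1$, the $f_+$ term is nonnegative on the hyperplane $\int f_+/\varrho=0$, again by \eqref{poinc}. For the $f_-$ term, use the stereographic coordinate $z$ in which, with $r=|z|$ and $\Omega=1+r^2$,
\begin{equation}\label{stereo}
x=\frac{\epsilon^2r^2-1}{\epsilon^2r^2+1},\qquad g_\Sigma=\frac{4\epsilon^2|dz|^2}{(1+\epsilon^2r^2)^2},\qquad\tilde g=\frac{4|dz|^2}{\Omega^2}.
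\end{equation}
The term becomes the Euclidean quadratic form of $-\Delta+4r^{-2}(1+\epsilon^2r^2)^{-1}-8\Omega^{-2}$. Replacing $\epsilon$ by $1$ decreases this form. The resulting operator annihilates the function $r^2/\Omega$, which is positive for $r>0$. So the form is nonnegative.
\end{proof}

Let $\Lambda(b,\nu)$ be the infimum of $Q(E)/\int(|w|^2+\nu\chi^2)$ over $\mathcal E$. The denominator is a compact quadratic form on $\mathcal E$, and both forms depend smoothly on $(b,\nu)$. So $\Lambda$ is an eigenvalue and is continuous. By Lemma \ref{sep}.(iii), all the other eigenvalues are positive. In particular, $\Lambda$ is simple and smooth near its zeros. We locate the zeros as $b\to1$.

\begin{lemma}\label{curve}
For $b$ close to $1$ there is a smooth function $\nu_*(b)\in(\frac1{10}\epsilon^{-2},2\epsilon^{-2})$ with the following properties.
\begin{itemize}
\item[(i)] For $\nu\ge\frac1{10}\epsilon^{-2}$, $\Lambda(b,\nu)$ has the sign of $\nu-\nu_*(b)$. Also $\partial_\nu\Lambda>0$ at $\nu=\nu_*(b)$.
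\item[(ii)] The zero mode at $\nu=\nu_*(b)$ satisfies $\int x\chi^2<0$.
\item[(iii)] As functions of $\epsilon^2$, both $\epsilon^2\nu_*$ and $\epsilon^2\nu_0$ have bounded derivatives, and they have positive limits as $\epsilon\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the coordinate \eqref{stereo} and put
\[
\kappa=\epsilon^2\nu,\qquad q=\frac{\varrho}{\epsilon^2}=\frac{\Omega^2}{(1+\epsilon^2r^2)^2}\ge1,\qquad g_\epsilon=\frac{g_\Sigma}{4\epsilon^2}.
\]
The metrics $g_\epsilon$ converge to the Euclidean metric on compact sets. With all norms and integrals taken in the fixed metric $\tilde g$, \eqref{Q} becomes
\begin{equation}\label{Qconf}
Q(E)=\int(\curl E)^2+\kappa q|E|^2-2\min_\chi\int|E+d\chi|^2+\kappa q\chi^2 .
\end{equation}
Let $E$ be a zero mode with $\kappa\ge\frac1{10}$. Then $\kappa<2$ by Lemma \ref{sep}.(iii). Put $Z=qE$. The Euler--Lagrange equation and its divergence give
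\begin{equation}\label{EL}
\delta_{\tilde g}dE+\kappa Z=2w,\qquad w=E+d\chi,\qquad\chi=\tfrac18\dv_{g_\epsilon}Z .
\end{equation}
From now on we use the metric $g_\epsilon$. Eliminating $w$ and $\chi$ gives the elliptic equation
\begin{equation}\label{Zeq}
(\delta d+d\delta+4\kappa-8/q)Z=\delta(d\log q\wedge Z).
\end{equation}

\emph{Localization.} We use Agmon's method \cite{Agmon}. We have $1/q\le(\epsilon^2+\Omega^{-1})^2$ and $|d\log q|\le4r/\Omega$. So these coefficients are uniformly bounded, and they are as small as we wish outside a fixed disc $r\le R$ once $\epsilon$ is small. Let $\ell$ be the distance from $z=0$. Pair \eqref{Zeq} with $e^{c\ell}Z$, where $c>0$ is small and fixed. Since $4\kappa\ge\frac25$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{agmon}
\int e^{c\ell}\left(|Z|^2+|dZ|^2+|\delta Z|^2\right)\le C\int_{r\le R}|Z|^2,
\end{equation}
with $C$ independent of $\epsilon$ and $\kappa$.

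Normalize $\int|Z|^2=1$. By \eqref{agmon} and interior elliptic estimates, any sequence of such modes with $\epsilon\to0$ has a subsequence converging smoothly on compact sets. The limit is a nonzero solution of \eqref{EL} on the plane, with $\epsilon=0$ and $\kappa\ge\frac1{10}$. It decays exponentially together with all its derivatives.

\emph{Variation of the eigenvalue.} If $\log(\kappa q)$ is varied by a function $\eta$, then \eqref{Qconf} varies by $\kappa J_\eta$, where
\[
J_\eta=\int\eta\left(q^{-1}|Z|^2-\tfrac18(\delta Z)^2\right),\qquad J_1=\int\langle Z,w\rangle .
\]
By \eqref{agmon}, $J_1$ converges along the subsequences above. By Lemma \ref{app}.(ii), its limit is positive. Hence $J_1$ has a uniform positive lower bound for small $\epsilon$. Thus $\partial_\nu\Lambda>0$ at every zero with $\kappa\ge\frac1{10}$. Now $\Lambda<0$ at $\kappa=\frac1{10}$ by Lemma \ref{app}.(i), and $\Lambda>0$ for $\kappa\ge2$. So there is exactly one such zero, and it depends smoothly on $b$. This proves (i).

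By Lemma \ref{app}.(ii), the limiting $\chi$ is not identically zero. Since $x\to-1$ on compact subsets of the plane, \eqref{agmon} gives (ii).

Varying $\epsilon^2$ at fixed $\kappa$ corresponds to $\eta=-2r^2/(1+\epsilon^2r^2)$. Since $\epsilon r=\tan(\epsilon\ell)$, we have $|\eta|\le2\ell^2$, so $J_\eta$ is bounded by \eqref{agmon}. Along the zero set, therefore, $d\kappa/d(\epsilon^2)=-\kappa J_\eta/J_1$ is bounded. This proves (iii) for $\nu_*$.

Finally, put $\kappa_0=\epsilon^2\nu_0$. The corresponding eigenfunction solves $(-\Delta+4\kappa_0-8/q)f=0$. We have $\kappa_0\le2$ because $q\ge1$, and the test function $\Omega^{-1}$ gives $\kappa_0\ge\frac12$. So $f$ obeys the analogue of \eqref{agmon}. Hence $d\kappa_0/d(\epsilon^2)=-\kappa_0\int\eta f^2/\int f^2$ is bounded as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{curve}.(iii), $\nu_*$ has positive derivative near $b=1$ and tends to infinity. So for each large $k$ there is a $b_k$ with $\nu_*(b_k)=k(k+1)$, and $b_k\to1$. The function $\Lambda(\cdot,k(k+1))$ has a simple zero at $b_k$.

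We claim that the hypothesis of Lemma \ref{sep}.(i) holds at $b_k$ for arbitrarily large $k$. If not, then $\nu_0(b_k)=j_k(j_k+1)$ with $j_k$ even, for all large $k$. Lemma \ref{curve}.(iii) gives $\nu_0=c^2\nu_*+O(1)$ for a constant $c>0$. Hence
\[
j_k+\tfrac12=c\left(k+\tfrac12\right)+O(1/k).
\]
Taking successive differences shows that $c$ is an even integer. But then $c(k+\frac12)$ is an integer and $j_k+\frac12$ is a half-integer, which is a contradiction.

Fix such a $k$ and put $b_*=b_k$. In an invariant form of the third type with $p=1$, the harmonic $\psi$ is even in $\theta$ and odd under $\theta\mapsto\theta+\pi/k$. So either $\psi$ is a multiple of $\psi_k$, or it has degree greater than $k$. In the second case $\nu>\nu_*(b_*)$, and $Q$ is positive. Together with Lemma \ref{sep}.(ii), this shows that the invariant kernel of $A_{b_*}$ is one-dimensional. Let $W_b$ be the eigenform for $\Lambda(b):=\Lambda(b,k(k+1))$. The proposition now follows from \eqref{Lb}, Lemma \ref{sep}.(i) and Lemma \ref{curve}.(ii).
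\end{proof}

\section{Quasi-Einstein manifolds without symmetry: Proof of Theorem \ref{thmA}}\label{s4}

\noindent Fix $k$ and $b_*$ as in Proposition \ref{prop}. We work with invariant metrics in $C^{3,1/2}$ and invariant 1-forms in $C^{2,1/2}$, and we allow $m$ to have either sign. Let $\mathcal G(g)=\ric-\frac12Rg+g$. In dimension four the equation $\ric=g-mP$ is equivalent to $\mathcal G+m\hat P=0$. In this section $\delta$ and $\delta^*$ refer to $g_0$. We first solve for the metric.

\begin{lemma}\label{metric}
For $(m,V)$ near $(0,V_{b_*})$ there is a unique metric $g=g(m,V)$ near $g_0$ with
\begin{equation}\label{gauge}
\mathcal G(g)+m\hat P(g,V)+\delta^*\delta(g-g_0)=0 .
\end{equation}
It depends smoothly on $(m,V)$, and $g(0,V)=g_0$. If $\mathcal B(g,V)=0$, then $\ric=g-mP$.
\end{lemma}

\begin{proof}
The linearization $\mathcal G'$ at $g_0$ is formally self-adjoint, annihilates Lie derivatives, and has divergence-free values. The operator $\mathcal G'+\delta^*\delta$ is elliptic and self-adjoint. Its kernel consists of the tensors $\gamma$ with $\mathcal G'\gamma=0$ and $\delta\gamma=0$.

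We recall why there are none (see \cite[Chapter 12]{Besse}). The trace of the equation gives $(\Delta+1)\tr\gamma=0$, so $\tr\gamma=0$. Then $(\nabla^*\nabla-2\mathring R)\gamma=0$. This operator is positive on mixed components and on trace-free tensors tangent to either factor. Hence $\gamma=f(g_\Sigma-g_N)$ with $\Delta f=-2f$. The condition $\delta\gamma=0$ forces $df=0$, so $f=0$.

The implicit function theorem now gives $g(m,V)$. If $\mathcal B(g,V)=0$, the $g$-divergence of \eqref{gauge} gives $\dv_g\delta^*\tau=0$, where $\tau=\delta(g-g_0)$. There are no invariant Killing fields, so $\delta\delta^*$ is invertible on invariant forms. The same then holds for $\dv_g\delta^*$ when $g$ is near $g_0$. Thus $\tau=0$.
\end{proof}

It remains to solve $\mathcal B(g(m,V),V)=0$. The conformal field $\xi=\nabla^{g_0}x$ of $\Sigma$ gives an obstruction,
\[
\Theta(g,V):=\int_M\mathcal B(g,V)(\xi)\,dV_g=\int_M\langle\hat P,\pounds_\xi g\rangle_g\,dV_g .
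\]
Write $\tr_\Sigma$ and $\tr_N$ for the partial traces, and $V_N$ for the part of $V$ along $N$. We have $\tr_\Sigma\hat P=-\tr_NP$ and $\pounds_\xi g_0=-2xg_\Sigma$. Integrating the divergence term over $N$ gives
\begin{equation}\label{Theta0}
\Theta(g_0,V)=2\int_Mx\tr_NP=-2\int_Mx|V_N|^2 .
\end{equation}
In particular, the $V$-derivative of $\Theta$ vanishes at $(g_0,V_b)$.

\begin{lemma}\label{sign}
At $m=0$ and $b=b_*$ we have $\partial_m\Theta(g(m,V_b),V_b)<0$.
\end{lemma}

\begin{proof}
Since $\hat P(g_0,V_b)$ is divergence-free, \eqref{gauge} shows that $\gamma=\partial_mg$ solves $\mathcal G'\gamma=-\hat P(g_0,V_b)$. By the previous proof, any two solutions differ by a Lie derivative of $g_0$. The derivative of $\Theta$ at $(g_0,V_b)$ vanishes on $(\pounds_\zeta g_0,\pounds_\zeta V_b)$, because $\mathcal B(g_0,V_b)=0$. By \eqref{Theta0} it therefore vanishes on $(\pounds_\zeta g_0,0)$. So we may use any convenient solution $\gamma$.

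Consider $g=e^{2mf}g_\Sigma+e^{2max}g_N$, with $f$ a function on $\Sigma$ and $a$ a constant. The warped product formula gives
\[
\ric-g=m\left[2ax-(\Delta+2)f\right]g_\Sigma+O(m^2).
\]
By \eqref{Pb} we need $(\Delta+2)f=2ax+bx/u_b$. This is solvable when
\[
a=-\frac{b\int x^2/u_b}{2\int x^2}<0 .
\]
For this metric $P=-u_b^{-1}\hess u_b$, so
\[
\tr_\Sigma P=\frac{2bx}{u_b}+O(m),\qquad\tr_NP=-\frac{2mab(1-x^2)}{u_b}+O(m^2).
\]
On the first factor, $\pounds_\xi g$ is $-2x+O(m)$ times the metric. On the second, it is $2ma(1-x^2)$ times the metric. Using $\tr_\Sigma\hat P=-\tr_NP$ and $\tr_N\hat P=-\tr_\Sigma P$, we obtain
\[
\partial_m\Theta=-8ab\int_M\frac{x(1-x^2)}{1+bx}.
\]
The integral is negative and $a<0$, so $\partial_m\Theta<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Reduction to two equations.} The operator $\mathcal L_{b_*}$ has index zero and a two-dimensional invariant kernel. Its range is orthogonal to $dx$ by \eqref{Theta0}, and to $\varrho W_{b_*}$ by \eqref{Lb}. The involution $\phi\mapsto\phi+\pi$ commutes with $\Gamma_k$, fixes $dx$, and reverses $W_b$. So $dx$ and $\varrho^{-1}W_{b_*}$ span a complement of the range.

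Put $V=V_b+tW_b+v$, with $v$ orthogonal to $\ker\mathcal L_{b_*}$. By the implicit function theorem, the equation
\[
\mathcal B(g(m,V),V)=\alpha_1\,dx+\alpha_2\,\varrho^{-1}W_b
\]
determines $v,\alpha_1,\alpha_2$ as smooth functions of $(m,b,t)$ near $(0,b_*,0)$. By uniqueness and the involution, $\alpha_1$ is even in $t$ and $\alpha_2=t\tilde\alpha_2$ with $\tilde\alpha_2$ even.

At $m=t=0$ we have $v=0$ and $\alpha_1=\alpha_2=0$. Differentiate in $t$ there and use $\mathcal L_bW_b=\Lambda(b)\varrho^{-1}W_b$. This gives $\partial_tv=0$ and $\tilde\alpha_2(0,b,0)=\Lambda(b)$. Next pair the equation with $dx$. By \eqref{Theta0} and Proposition \ref{prop}.(iii),
\[
\alpha_1(0,b_*,t)\int_M|dx|^2=-2k(k+1)\,t^2\int_\Sigma x\chi^2+O(t^3),
\]
and the coefficient of $t^2$ is positive. By \eqref{Theta0} and Lemma \ref{sign}, $\partial_m\alpha_1<0$ at $(0,b_*,0)$.

\emph{The branch of solutions.} At $(0,b_*,0)$ we have $\partial_b\alpha_1=0$. So the Jacobian of $(\alpha_1,\tilde\alpha_2)$ with respect to $(m,b)$ is $\Lambda'(b_*)\,\partial_m\alpha_1\neq0$. The equations $\alpha_1=\tilde\alpha_2=0$ therefore have a smooth solution, even in $t$:
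\[
m=ct^2+O(t^4),\qquad b=b_*+O(t^2),\qquad c=-\frac{\partial_t^2\alpha_1}{2\,\partial_m\alpha_1}>0 .
\]
Every small $m>0$ is attained. By Lemma \ref{metric}, $(g,X=mV)$ solves \eqref{QE} with $\lambda=1$, and
\begin{equation}\label{expand}
g=g_0+O(t^2),\qquad V=V_{b_*}+tW_{b_*}+O(t^2).
\end{equation}
In harmonic coordinates, \eqref{QE} is elliptic for $g$ and $\mathcal B=0$ is elliptic for $V$. The usual bootstrap shows that the solution is smooth after a diffeomorphism. A nonzero coclosed form on $M$ is not closed, so $dX\ne0$ for small $t\neq0$.

\emph{Absence of Killing fields.} By \eqref{expand}, $P=P_0+tP_1+O(t^2)$ in $C^1$. Here $P_0=P(g_0,V_{b_*})$, and
\[
\tr_NP_0=0,\qquad\tr_NP_1=-k(k+1)\chi\psi_k .
\]
Suppose that along a sequence $t\to0$ there are Killing fields $\zeta_t$ of $g$, not necessarily invariant, of unit $C^{1,1/2}$ norm. They preserve $P=(g-\ric)/m$. Since $\pounds_{\zeta_t}g_0=O(t^2)$, elliptic estimates give $\zeta_t=\zeta_t^0+O(t^2)$, where $\zeta^0_t$ is Killing for $g_0$. Thus
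\[
\pounds_{\zeta^0_t}P_0+t\,\pounds_{\zeta^0_t}P_1=O(t^2).
\]
Killing fields of $g_0$ preserve the splitting, so the first term has zero trace along $N$. Passing to a limit, we obtain a Killing field $\zeta\ne0$ of $g_0$ which preserves both $P_0$ and $\chi\psi_k$.

Since $\zeta$ preserves $P_0$, it has the form $c'\partial_\phi+\zeta_N$ with $\zeta_N$ a Killing field of $N$. Since $\chi=\chi_0(x)\cos\phi\not\equiv0$, we get $c'=0$ and $\zeta_N\psi_k=0$. But for $k\ge2$ no circle of rotations preserves $\psi_k$. So $\zeta=0$, a contradiction.
\end{proof}

\section{Nearly static quasi-Einstein manifolds: Proof of Theorem \ref{thmB}}\label{s5}

\noindent Return to a general solution of \eqref{QE}. For any positive function $u=e^U$, put
\begin{gather*}
W=V+dU=u^{-2}K,\qquad H=\tfrac12u^{-2}\pounds_Kg,\qquad\sigma=\nabla_WU,\\
D=\dv W+m\sigma,\qquad\beta=u^2\left(Y-(m+2)|W|^2\right).
\end{gather*}
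For $m=2$, $\beta$ is the first integral of \cite{DL}. The next lemma is a pointwise counterpart of the identities in \cite{DL,KamL} for $m=2$ and in \cite{CD} for general $m$.

\begin{lemma}
Every solution of \eqref{QE} satisfies
\begin{equation}\label{bochner}
\Delta\beta+m\langle W+dU,d\beta\rangle-2D\beta=-2(m+2)u^2\left[|H|^2+(m-2)\sigma^2+\nabla_WD\right].
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is $u^2\mathcal P(Y-(m+2)|W|^2)$, where
\[
\mathcal Pf=\Delta f+\langle(m+4)dU+mW,df\rangle+2\left((m+2)|dU|^2-\dv V\right)f .
\]
Put $I=\frac14|F|^2+\langle W,dY-2YV\rangle+Y|W|^2$. Substituting $dU=W-V$ and using \eqref{Yeq}, we find $\mathcal PY=2(m+2)I$.

Let $S=\frac12\pounds_Wg$, $a=S(dU,W)$ and $c=\frac12F(dU,W)$. Since $dW=F$,
\[
\tfrac12\langle dU,d|W|^2\rangle=a+c,\qquad\nabla_W\sigma=\hess U(W,W)+a-c .
\]
Bochner's formula, \eqref{bianchi} and \eqref{QE} give, in turn,
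\begin{align*}
\tfrac12\Delta|W|^2&=|S|^2+\tfrac14|F|^2+\langle W,\dv F\rangle+\nabla_W\dv W+\ric(W,W),\\
\langle W,\dv F\rangle&=\langle W,dY-2YV\rangle-2(m+2)c,\\
\nabla_W\dv W+\ric(W,W)&=\nabla_WD-m(a-c)+\lambda|W|^2+m\langle V,W\rangle^2-\tfrac m2\nabla_W|W|^2 .
\end{align*}
The terms in $c$ cancel in $\mathcal P|W|^2$. Use $\lambda-\dv V=Y-m|V|^2$ and
\[
\langle V,W\rangle^2-|V|^2|W|^2=\sigma^2-|dU|^2|W|^2 .
\]
The result is
\[
\tfrac12\mathcal P|W|^2=I+\nabla_WD+|S|^2+4a+2|dU|^2|W|^2+m\sigma^2 .
\]
Finally, $H=S+dU\otimes W+W\otimes dU$, so $|H|^2=|S|^2+4a+2|dU|^2|W|^2+2\sigma^2$. This proves \eqref{bochner}.
\end{proof}

We now integrate \eqref{bochner} against a power of a second positive function. A similar device is used for $m<-2$ in \cite{CCF}.

\begin{proof}[Proof of Theorem \ref{thmB}]
The condition $\dv K=0$ means $D=(m-2)\sigma$. Put $L=\Delta-m\nabla_V$. With respect to the measure $u^mdV_g$, the adjoint of $\Delta+m\nabla_{W+dU}$ is $L-mD$. Apply \eqref{density} with $Z=-m(W+dU)$, and write $\Psi=u^me^{mh}$. Then $(L-mD)e^{mh}=0$, that is, $Lh+m|dh|^2=D$. So $\rho=e^{(m+2)h}$ satisfies
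\[
L\rho-(m+2)D\rho=2(m+2)\rho\,|dh|^2 .
\]
Multiply \eqref{bochner} by $u^m\rho$ and integrate. The left-hand side gives $2(m+2)\int u^m\rho\,\beta|dh|^2$. On the right,
\[
\int u^{m+2}\rho\,\nabla_WD=-\int u^{m+2}\rho\,D\left(D+2\sigma+(m+2)\nabla_Wh\right).
\]
Therefore
\[
\int u^{m+2}\rho\left[\left(Y-(m+2)|W|^2\right)|dh|^2+|H|^2+(m-1)(2-m)\sigma^2+(4-m^2)\sigma\nabla_Wh\right]=0 .
\]
Complete the square in $\sigma$ and use $|\nabla_Wh|\le|W||dh|$. The bracket is then at least
\[
|H|^2+(m-1)(2-m)\Big(\sigma+\frac{m+2}{2(m-1)}\nabla_Wh\Big)^2+\Big(Y-\frac{m(m+2)(4-m)}{4(m-1)}|W|^2\Big)|dh|^2 .
\]
By \eqref{ineq}, we conclude that $H=0$, $dh=0$ and $\sigma=0$. Thus $K$ is Killing and preserves $u$. The strong maximum principle applied to \eqref{bochner} shows that $\beta$ is constant. It is positive because the constant in \eqref{ineq} exceeds $m+2$.

If the solution is static and $\lambda>0$, then $X$ is exact by \cite[Theorem 1.2]{BGKW}. So $K=0$ and $V=-dU$. By \eqref{bianchi}, $u^2Y$ is constant. Since $\int u^mY=\lambda\int u^m>0$, we have $Y>0$, which is \eqref{ineq}.
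\end{proof}

\appendix

\section{Two estimates in the plane}

\noindent We keep the notation of Lemma \ref{curve} and write $z=z_1+iz_2=re^{i\phi}$.

\begin{lemma}\label{app}
\begin{itemize}
\item[(i)] If $\kappa=\frac1{10}$ and $\epsilon$ is small, then $Q$ takes a negative value on $\mathcal E$.
\item[(ii)] Let $Z\ne0$ solve \eqref{EL} on the plane, with $\epsilon=0$ and $\kappa\ge\frac1{10}$. Suppose that $Z$ has the angular dependence of $\mathcal E$ and decays exponentially with all its derivatives. Then $\int\langle Z,w\rangle>0$ and $\chi\not\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $E=\Omega^{-2}dz_1$, which extends smoothly to $\Sigma$. Its $\tilde g$-curl is the first harmonic $z_2/\Omega$, so its coclosed part has $T=0$. We bound $Q(E)$ from above by inserting $\varphi=cz_1/(5+r^2)$ into \eqref{Qdual}. As $\epsilon\to0$, dominated convergence shows that this bound tends to the Euclidean integral
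\[
\int\kappa\Omega^2|E|^2-4\langle E,d\varphi\rangle+2|d\varphi|^2+\frac1{2\kappa}(\Delta\varphi)^2 .
\]
Direct integration gives
\begin{gather*}
\int\Omega^2|E|^2=\pi,\qquad\int|d\varphi|^2=\frac{2\pi c^2}{15},\qquad\int(\Delta\varphi)^2=\frac{8\pi c^2}{125},\\
\int\langle E,d\varphi\rangle=2\pi cI,\qquad I=\int_0^\infty\frac{s\,ds}{(1+s)^3(5+s)}=\frac{12-5\log5}{64}>0.061 .
\end{gather*}
The limit is $\pi\left(\frac1{10}-8cI+\frac{44}{75}c^2\right)$. This is negative for $c=\frac25$.

(ii) The forms $Z$, $E=\Omega^{-2}Z$ and $w$ extend smoothly to the sphere $({\mathbb R}^2\cup\{\infty\},\tilde g)$. On that sphere write
\[
w=w_0+d\varphi,\qquad(\delta_{\tilde g}d-2)w_0=*d\omega,
\]
with $w_0$ coclosed, $\varphi=r\,a(r)\cos\phi$ and $\omega=h(r)\sin\phi$. The function $\omega$ is orthogonal to the first harmonics of $\tilde g$, so
\begin{equation}\label{orth}
\int_0^\infty\Omega^{-3}h\,r^2dr=0 .
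\end{equation}
Equation \eqref{EL} becomes $\kappa Z=2d\varphi-*d\omega$. Put $T=T(w_0)=\int\langle w_0,*d\omega\rangle$. Pairings of 1-forms are conformally invariant, so we may compute them in the Euclidean metric. Pairing $\kappa Z$ with $w$, and then with $\Omega^{-2}{*d\omega}$, gives
\begin{equation}\label{two}
\kappa\int\langle Z,w\rangle=2\int|d\varphi|^2-T,\qquad\kappa T=\int\Omega^{-2}\left(2\langle d\varphi,*d\omega\rangle-|d\omega|^2\right).
\end{equation}
Integration by parts in $r$ yields
\begin{gather*}
\Big|\int\Omega^{-2}\langle d\varphi,*d\omega\rangle\Big|=4\pi\Big|\int_0^\infty\Omega^{-3}ah\,r^2dr\Big|,\\
\int\Omega^{-2}|d\omega|^2=\pi\int_0^\infty\Omega^{-2}\Big(h'-\frac hr\Big)^2r\,dr+4\pi\int_0^\infty\Omega^{-3}h^2r\,dr .
\end{gather*}
By \eqref{orth} we may replace $a$ by $a-c$ in the first line, for any constant $c$. With $s=r/\sqrt\Omega$, it follows that
\[
\kappa T\le4\pi\int_0^\infty\Omega^{-3}(a-c)^2r^3dr=4\pi\int_0^1(a-c)^2s^3ds .
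\]
In the same variable,
\[
\int|d\varphi|^2=\pi\int_0^\infty\Big(\frac{da}{dr}\Big)^2r^3dr=\pi\int_0^1\Big(\frac{da}{ds}\Big)^2s^3ds .
\]
The first nonzero radial Neumann eigenvalue of the unit ball in ${\mathbb R}^4$ is $j^2$, where $j=5.135\ldots$ is the first positive zero of the Bessel function $J_2$. Choosing $c$ to be the mean of $a$, we get $\kappa T\le\frac4{25}\int|d\varphi|^2$. Since $\kappa\ge\frac1{10}$, \eqref{two} gives
\[
\kappa\int\langle Z,w\rangle\ge\frac25\int|d\varphi|^2 .
\]
If $d\varphi=0$, then $T\ge0$ and \eqref{two} force $d\omega=0$, so $Z=0$. Hence $d\varphi\neq0$ and the integral is positive. Finally, $8\kappa\chi=\kappa\dv Z=2\Delta\varphi\not\equiv0$.
\end{proof}

\end{document}
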